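\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\intt}{int}
\DeclareMathOperator{\SL}{SL}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\FK}{\mathrm{FK}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[The $p$-Faber--Krahn position]{The $p$-Faber--Krahn position and
Brunn--Minkowski inequalities with varying norms}
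\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Faifman and Polterovich proved that the first Dirichlet eigenvalue of a convex
body is log-convex under positive definite linear deformations, and asked
whether this persists for the $p$-Laplacian. We show that it does for
$15/8\le p\le 5/2$ in every dimension, jointly with Minkowski addition. The
volume-preserving linear image with the smallest eigenvalue is unique up to
orthogonal maps for these $p$, and also in a dimension-dependent range which
contains $5/4\le p\le 13/2$ in dimensions two and three. For every
$1\le p<\infty$ we prove a sharp Brunn--Minkowski inequality in which the norm
varies together with the domain. It gives log-convexity under diagonal
deformations for the orthotropic $p$-Laplacian and the corresponding Cheeger
constant, for all $p$ and in all dimensions. The proofs use no Gaussian
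measure. They rest on a maximum principle for auxiliary non-variational
equations.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation and background}

Throughout, $n\ge2$, and convex bodies in $\R^n$ are compact and have interior
points. For a bounded open set $\Omega$ and $1\le p<\infty$, let
\[
\lambda_{1,p}(\Omega)=\inf_{0\ne v\in C_c^\infty(\Omega)}
\frac{\int|\nabla v|^p}{\int|v|^p}.
\]
This is the first Dirichlet eigenvalue of the $p$-Laplacian if $p>1$, and the
Cheeger constant if $p=1$. Eigenvalues of a convex body are those of its
interior.

Faifman and Polterovich \cite{FP} showed that $t\mapsto\lambda_{1,2}(P^tK)$ is
log-convex for every convex body $K$ and every positive definite matrix $P$.
They deduced that the volume-preserving linear image of $K$ with the least
eigenvalue, its Faber--Krahn position, is unique up to orthogonal maps. They
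also established log-convexity for the inverse inradius, which corresponds to
$p=\infty$, and for the Cheeger constant in the plane. In
\cite[Section~2.6]{FP} they ask whether log-convexity and uniqueness hold for
$1<p<\infty$, $p\neq2$, and conjecture log-convexity of the Cheeger constant in
all dimensions.

The linear theory has since advanced. Colbrook and Stepaniants \cite{CS} proved
the affine reverse Faber--Krahn inequality, and Liu, Lu and Sun \cite{LLS}
proved the logarithmic Brunn--Minkowski inequality for $\lambda_{1,2}$ on
symmetric bodies. Like \cite{FP}, these works rely on Brownian motion or on the
heat kernel, and neither tool is available for $p\ne2$.

What is known for nonlinear operators is the Brunn--Minkowski inequality with
the operator held fixed. Brascamp and Lieb \cite{BL} proved it for the
Laplacian. It was extended to the $p$-Laplacian in \cite{CCS}, to the Finsler
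Laplacian in \cite{WX}, and to a class of fully nonlinear operators in
\cite{CF}. Deforming a body linearly, however, amounts to changing the norm in
which the gradient is measured. The eigenvalue is an infimum of linear
functionals of the integrand, so it is \emph{concave} in the integrand. Any
convexity statement has to overcome this.

\subsection{Main results}

Our first result answers the log-convexity question of \cite{FP} on an interval
of exponents which depends neither on the body nor on the dimension.

\begin{theorem}\label{thm:logconvex}
Let $15/8\le p\le5/2$, let $K,L\subset\R^n$ be convex bodies, and let $P$ be
positive definite. Then
\[
t\longmapsto\lambda_{1,p}\big(P^t((1-t)K+tL)\big)
\]
is log-convex on $[0,1]$, and strictly so if $P$ is not a scalar matrix. In
particular, $t\mapsto\lambda_{1,p}(P^tK)$ is log-convex on $\R$.
\end{theorem}

\begin{definition}
A convex body $K$ is in \emph{$p$-Faber--Krahn position} if
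$\lambda_{1,p}(K)\le\lambda_{1,p}(gK)$ for all $g\in\SL(n)$.
\end{definition}

For $p>1$ the first eigenvalue of $K$ is simple \cite{Lindqvist}. Let $\psi$ be
the positive eigenfunction with $\|\psi\|_p=1$, and consider the matrix
\[
M(K)=\frac1{\lambda_{1,p}(K)}\int_K|\nabla\psi|^{p-2}\,
\nabla\psi\otimes\nabla\psi ,
\]
which has trace one.

\begin{theorem}\label{thm:position}
Suppose that $15/8\le p\le5/2$, or that $p>1$ and
\begin{equation}\label{eq:range}
(p-2)^2(n+2p-2)<8p(p-1).
\end{equation}
Then every convex body $K\subset\R^n$ has an image $gK$, $g\in\SL(n)$, in
$p$-Faber--Krahn position, and $g$ is unique up to left multiplication by an
orthogonal matrix. Moreover, $K$ is in this position if and only if $M(K)=I/n$.
\end{theorem}

In the plane, \eqref{eq:range} reads $4-2\sqrt2<p<4+2\sqrt2$. In $\R^3$ it holds
for $5/4\le p\le13/2$.

The third theorem has no restriction on $p$ or $n$, and needs no convexity. Fix
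seminorms $N_1,\dots,N_m$ on $\R^n$. For $s\in(0,\infty)^m$ put
\[
\lambda_p(\Omega;s)=\inf_{0\ne v\in C_c^\infty(\Omega)}
\frac{\int\sum_k s_k^{p+1}N_k(\nabla v)^p}{\int|v|^p}.
\]

\begin{theorem}\label{thm:BM}
For all $1\le p<\infty$, all nonempty bounded open sets
$\Omega,\Omega'\subset\R^n$, and all $s,s'\in(0,\infty)^m$,
\begin{equation}\label{eq:BM}
\lambda_p(\Omega+\Omega';s+s')\le\lambda_p(\Omega;s)+\lambda_p(\Omega';s').
\end{equation}
\end{theorem}

The case $m=1$ is the Brunn--Minkowski inequality for the anisotropic
$p$-Laplacian. The case $p=2$, $N_k(y)=|y_k|$ implies the log-convexity theorem
of \cite{FP}, and the same choice of $N_k$ gives its analogue for every $p$
(Corollary~\ref{cor:ortho}). Inequality \eqref{eq:BM} is an equality when
$\Omega=\Omega'$ is convex and $s=s'$. This shows that the exponent $p+1$ cannot
be increased.

These results do not settle the questions of \cite{FP} in full. For the
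Euclidean $p$-Laplacian outside the stated ranges, and for the Euclidean Cheeger
constant with $n\ge3$, they remain open.

All three theorems come from one comparison principle,
Proposition~\ref{prop:comparison}. It uses a three-point maximum principle of the
kind introduced by Korevaar \cite{Korevaar} and developed in \cite{ALL}. Related
arguments were applied to eigenfunctions in \cite{Colesanti,CF,BCR}. We apply it
instead to solutions of auxiliary ergodic equations, of the type studied by Lasry
and Lions \cite{LL}. These need not be Euler--Lagrange equations. As in Barta's
inequality, they only have to produce a vector field which bounds the eigenvalue
from below, and this freedom is what allows the norm to vary. The way matrices
enter the comparison is reminiscent of Lehec's proof of Barthe's inequality
\cite{Lehec}.

\section{The $p$-Faber--Krahn position and applications}

\subsection{Symmetry and orbit minimizers}

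The following extends a result of \cite[Section~2.5]{FP}, with the same proof.

\begin{corollary}
Let $p$ be as in Theorem~\ref{thm:position}, and suppose that the orthogonal
symmetries of $K$ act irreducibly on $\R^n$. Then
$\lambda_{1,p}(gK)>\lambda_{1,p}(K)$ for every non-orthogonal $g\in\SL(n)$.
\end{corollary}

\begin{proof}
By simplicity, $\psi$ is invariant under the symmetries of $K$. So the symmetric
matrix $M(K)$ commutes with them, and is therefore scalar.
\end{proof}

\subsection{An affine Brunn--Minkowski inequality}

Let $\lambda_p^{\FK}(K)=\min_{g\in\SL(n)}\lambda_{1,p}(gK)$. This functional is
again concave, although $K$ and $L$ generally require different maps $g$.

\begin{corollary}
For $15/8\le p\le5/2$ and convex bodies $K,L$,
\[
\lambda_p^{\FK}(K+L)^{-1/p}\ge
\lambda_p^{\FK}(K)^{-1/p}+\lambda_p^{\FK}(L)^{-1/p}.
\]
\end{corollary}

\begin{proof}
By homogeneity it suffices to show that $\lambda_p^{\FK}((1-t)K+tL)\le1$ for
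$0\le t\le1$ when $\lambda_p^{\FK}(K)=\lambda_p^{\FK}(L)=1$. Applying one map to
both bodies, we may assume $\lambda_{1,p}(K)=1$. By the polar decomposition,
$\lambda_{1,p}(PL)=1$ for some positive definite $P\in\SL(n)$. Now use
Theorem~\ref{thm:logconvex}.
\end{proof}

\subsection{The orthotropic $p$-Laplacian}

Let $\lambda^{\rm o}_p(\Omega)$ be the infimum of
$\int\sum_k|\partial_kv|^p/\int|v|^p$ over $0\neq v\in C_c^\infty(\Omega)$. For
$p>1$ this is the first eigenvalue of the orthotropic $p$-Laplacian \cite{BK}.
For $p=1$ it is the Cheeger constant for the perimeter with density
$\sum_k|\nu_k|$, where $\nu$ is the unit normal.

We will use the following observation twice; compare \cite[Section~3.1.2]{FP}.

\begin{lemma}\label{lem:trick}
If $f>0$ and $c^tf(t)$ is strictly convex for every $c>0$, then $f$ is strictly
log-convex.
\end{lemma}

\begin{proof}
Given $t_0<t_1$, choose $c$ with $c^{t_0}f(t_0)=c^{t_1}f(t_1)$. Between $t_0$ and
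$t_1$, the function $c^tf(t)$ is strictly smaller than this common value.
\end{proof}

\begin{corollary}\label{cor:ortho}
Let $1\le p<\infty$, let $K\subset\R^n$ be a convex body, and let $P$ be a
non-scalar positive diagonal matrix. Then $t\mapsto\lambda_p^{\rm o}(P^tK)$ is
strictly log-convex. Exactly one positive diagonal matrix $D$ of determinant one
minimizes $\lambda_p^{\rm o}(DK)$.
\end{corollary}

\begin{proof}
Take $N_k(y)=|y_k|$. Since
$\lambda_p(\frac12K;\frac12s)=\frac12\lambda_p(K;s)$, Theorem~\ref{thm:BM} shows
that the continuous function $s\mapsto\lambda_p(K;s)$ is convex. The
one-dimensional Poincar\'e inequality gives
$\int|\partial_kv|^p\ge c_K\int|v|^p$ for each $k$. Hence this function is
strictly increasing in each $s_k$, and tends to infinity with $\max_ks_k$.

Now $\lambda_p^{\rm o}(P^tK)=\lambda_p(K;s(t))$ with
$s_k(t)=P_{kk}^{-pt/(p+1)}$. Each $s_k$ is convex in $t$, and at least one is
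strictly convex. So $\lambda^{\rm o}_p(P^tK)$ is strictly convex. The same
applies to every positive multiple of $P$, and Lemma~\ref{lem:trick} gives the
first claim. The second follows from the first and the growth at infinity.
\end{proof}

For $p=2$ the energy is invariant under rotations, so every positive definite
$P$ may be taken diagonal. This recovers \cite[Theorem~1.1]{FP}, including
strictness.

\section{The comparison principle}

\subsection{Preliminaries}

Fix $1<p<\infty$. We write $\sym B=\frac12(B+B^T)$ and
$(a\otimes b)\xi=\ip b\xi a$, and $\preceq$ denotes the order on symmetric
matrices.

A \emph{Lagrangian} is a continuous function $F$ on $\R^n$, positive away from
the origin, with $F(\tau y)=|\tau|^pF(y)$ for all $\tau\in\R$. Let
$F^*(b)=\sup_y(\ip by-F(y))$ and
\[
\cE_F(\Omega)=\inf\Big\{p^p\int F(\nabla v):\
v\in C_c^\infty(\Omega),\ \|v\|_p=1\Big\}.
\]
A smooth map $c:\R^n\to\R^n$ is \emph{admissible} if $\sym Dc$ is positive
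definite everywhere and, for some $C$,
\[
|Dc(y)|\le C(1+|y|)^{p-1},\qquad |c(y)|\ge C^{-1}|y|^{p-1}-C .
\]

Call a triple of symmetric matrices $(a_0,a_1,a_2)$ \emph{compatible} if
\[
\tr(a_0H_0)\le\tr(a_1H_1)+\tr(a_2H_2)
\]
whenever the symmetric matrices $H_j$ satisfy
\begin{equation}\label{eq:jets}
\ip{H_0(\xi_1+\xi_2)}{\xi_1+\xi_2}\le\ip{H_1\xi_1}{\xi_1}+\ip{H_2\xi_2}{\xi_2}
\qquad\text{for all }\xi_1,\xi_2\in\R^n.
\end{equation}
A sum of compatible triples is compatible. If $a,R\succeq0$ and $T_1+T_2=I$, then
\begin{equation}\label{eq:triple}
(a,\ T_1aT_1^T+R,\ T_2aT_2^T+R)\quad\text{is compatible.}
\end{equation}
Indeed, taking $\xi_j=T_j\xi$ in \eqref{eq:jets} gives
$H_0\preceq\sum_jT_j^TH_jT_j$, and taking $\xi_2=-\xi_1$ gives
$H_1+H_2\succeq0$.

\subsection{The auxiliary equation}

\begin{lemma}\label{lem:ergodic}
Let $c$ be admissible, and let $\Theta$ be smooth with
$\Theta(y)\ge C^{-1}|y|^p-C$. For every smooth function $V$ on a flat torus $\T$
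there are $u\in C^2(\T)$ and $\Lambda\in\R$ with
\[
\dv c(\nabla u)-\Theta(\nabla u)+V=\Lambda .
\]
\end{lemma}

\begin{proof}
Put $a=\sym Dc$. For $\eps>0$ and $\tau\in[0,1]$, consider smooth solutions of
\begin{equation}\label{eq:discount}
\tr\big(a(\nabla u)D^2u\big)-\Theta(\nabla u)+\tau V=\eps u .
\end{equation}
Evaluating at the extrema of $u$ gives $|\eps u|\le\max|V|+|\Theta(0)|$.

Next we use Bernstein's method. Differentiate \eqref{eq:discount}, pair it with
$\nabla u$, and evaluate at a maximum of $|\nabla u|^2$. There, with
$y=\nabla u$ and $H=D^2u$, we have $Hy=0$, so the terms containing derivatives of
$a$ and $\Theta$ vanish. We are left with $\tr(aH^2)\le|\nabla V||y|$. By
Cauchy--Schwarz,
\[
(\Theta(y)+\eps u-\tau V)^2=(\tr aH)^2\le\tr a\cdot\tr(aH^2)\le C'(1+|y|)^p .
\]
The left side grows at least like $|y|^{2p}$. So $|\nabla u|$ is bounded
independently of $\eps$ and $\tau$, and the equation is uniformly elliptic along
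such solutions. The H\"older gradient estimate for equations in divergence form
\cite[Theorem~13.1]{GT} and the Schauder estimates then bound $u-u(0)$ uniformly
in $C^{2,\alpha}$.

The linearization of \eqref{eq:discount} is invertible because $\eps>0$, and for
$\tau=0$ there is a constant solution. The method of continuity gives a solution
$u_\eps$ for $\tau=1$. Along a sequence $\eps\to0$, $u_\eps-u_\eps(0)$ converges
in $C^2$ and $\eps u_\eps$ converges to a constant.
\end{proof}

\subsection{Comparison of three eigenvalues}

\begin{proposition}\label{prop:comparison}
Let $F_0,F_1,F_2$ be Lagrangians, let $\Omega_1,\Omega_2$ be nonempty bounded
open sets, and put $\ell=\cE_{F_1}(\Omega_1)+\cE_{F_2}(\Omega_2)$. Let
$c_0,c_1,c_2$ be admissible, let $a_j=\sym Dc_j$, and let $\ell'\in\R$. Suppose
that for every $y\in\R^n$ there is $\kappa\in[\frac12,2]$ such that
\begin{enumerate}
\item[(i)] $(a_0(y),\kappa a_1(y),\kappa a_2(y))$ is compatible;
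\item[(ii)] $\kappa\big(\ell+F_1^*(c_1(y))+F_2^*(c_2(y))\big)
\le\ell'+\ip y{c_0(y)}-F_0(y)$.
\end{enumerate}
Then $\cE_{F_0}(\Omega_1+\Omega_2)\le\ell'$.
\end{proposition}

\begin{proof}
Fix $\eps>0$. Choose $v_j\in C_c^\infty(\Omega_j)$, $j=1,2$, with $\|v_j\|_p=1$
and $p^p\sum_j\int F_j(\nabla v_j)\le\ell+\eps$. Choose open sets $U_j$ with
$\operatorname{supp}v_j\subset U_j\Subset\Omega_j$. Regard $\Omega_1$, $\Omega_2$
and $\Omega_0=\Omega_1+\Omega_2$ as subsets of a large torus $\T$.

Take smooth functions $\chi_j:\T\to[0,1]$ as follows. For $j=1,2$, $\chi_j=0$ on
$\operatorname{supp}v_j$ and $\chi_j=1$ off $U_j$. Further, $\chi_0=0$ on
$U_1+U_2$, and $\chi_0=1$ off a compact set $C_0\subset\Omega_0$. For $\mu>0$ put
$V_0=\mu\chi_0$, and $V_j=2\mu\chi_j$ for $j=1,2$. Then
\begin{equation}\label{eq:V}
V_0(x_1+x_2)\le\tfrac12\big(V_1(x_1)+V_2(x_2)\big),\qquad x_1,x_2\in\T .
\end{equation}

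Choose smooth functions $\Theta_j$ on $\R^n$ with
\[
0\le\Theta_j-F_j^*(c_j)\le\eps\quad(j=1,2),\qquad
0\le\ip y{c_0}-F_0-\Theta_0\le\eps .
\]
All three grow at least like $|y|^p$. For $j=1,2$ this follows from
admissibility, and for $j=0$ it then follows from (ii).
Lemma~\ref{lem:ergodic} provides solutions of
\begin{equation}\label{eq:three}
\dv c_j(\nabla u_j)-\Theta_j(\nabla u_j)+V_j=\Lambda_j,\qquad j=0,1,2 .
\end{equation}

\emph{Step 1: upper bounds for $\Lambda_1$ and $\Lambda_2$.} For $j=1,2$,
multiply \eqref{eq:three} by $|v_j|^p$ and integrate by parts. Since
$V_jv_j=0$,
\[
\Lambda_j\le\int_{\{v_j\ne0\}}
\Big(\Big\langle c_j(\nabla u_j),-\frac{p\nabla v_j}{v_j}\Big\rangle
-F_j^*(c_j(\nabla u_j))\Big)|v_j|^p
\le p^p\int F_j(\nabla v_j).
\]
Thus $\Lambda_1+\Lambda_2\le\ell+\eps$.

\emph{Step 2: the maximum principle.} Let $(x_1,x_2)$ be a minimum point of
$u_1(x_1)+u_2(x_2)-u_0(x_1+x_2)$ on $\T\times\T$, and put $x_0=x_1+x_2$. The
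three gradients $\nabla u_j(x_j)$ equal a common vector $y$, and the Hessians
$D^2u_j(x_j)$ satisfy \eqref{eq:jets}. By (i) and \eqref{eq:three},
\[
\Lambda_0+\Theta_0(y)-V_0(x_0)\le
\kappa\sum_{j=1}^2\big(\Lambda_j+\Theta_j(y)-V_j(x_j)\big).
\]
Together with \eqref{eq:V}, Step 1 and (ii), this gives
$\Lambda_0\le\ell'+7\eps$.

\emph{Step 3: a test function.} Add a constant to $u_0$ so that $v=e^{-u_0/p}$
has $\|v\|_p=1$. Multiplying \eqref{eq:three} by $v^p$ and integrating by parts,
\[
\ell'+7\eps\ge\int_\T\big(\ip{\nabla u_0}{c_0(\nabla u_0)}
-\Theta_0(\nabla u_0)+V_0\big)v^p
\ge p^p\int_\T F_0(\nabla v)+\mu\int_{\T\setminus C_0}v^p .
\]
Fix $\chi\in C_c^\infty(\Omega_0)$ with $0\le\chi\le1$ and $\chi=1$ near $C_0$.
As $\mu\to\infty$ we get $\|\chi v\|_p\to1$ and $\|v\nabla\chi\|_p\to0$. By
homogeneity and continuity, $F_0(a+b)\le(1+\eps)F_0(a)+C_\eps|b|^p$ for all
$a,b$. The $C^2$ function $\chi v$ can be approximated in $C^1$ by functions in
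$C_c^\infty(\Omega_0)$, so testing with it gives
$\cE_{F_0}(\Omega_0)\le(1+\eps)(\ell'+7\eps)$. Let $\eps\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:BM}}

Let $p>1$ first. We may assume that one of the $N_k$ is the Euclidean norm.
Indeed, adding it with a small weight can only increase the left side of
\eqref{eq:BM}, and changes the right side arbitrarily little. Put
\[
\Phi_k=(s_k+s_k')^{p+1}N_k^p,\qquad
\tau_{1k}=\frac{s_k}{s_k+s_k'},\qquad\tau_{2k}=1-\tau_{1k},
\]
and $F_0=\sum_k\Phi_k$, $G_j=\sum_k\tau_{jk}^{p+1}\Phi_k$. We have to show that
$\cE_{F_0}(\Omega+\Omega')\le\cE_{G_1}(\Omega)+\cE_{G_2}(\Omega')$.

Fix $\eps>0$. Let $\Psi_k$ be the convolution of $\Phi_k$ with a nonnegative even
mollifier of small support, so that $\Phi_k\le\Psi_k\le(1+\eps)\Phi_k+\eps$.
Define
\[
c_0=\sum_k\nabla\Psi_k,\qquad c_j=\sum_k\tau_{jk}^2\nabla\Psi_k\quad(j=1,2).
\]
These maps are admissible, thanks to the Euclidean term. Condition (i) holds with
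$\kappa=1$: apply \eqref{eq:triple} with $a=D^2\Psi_k$, $T_j=\tau_{jk}I$, $R=0$,
and sum over $k$.

For (ii), put $\Theta_k(y)=\ip y{\nabla\Psi_k(y)}-\Psi_k(y)$. Convexity of
$\Psi_k$ gives $\ip{\nabla\Psi_k(y)}{\tau z}\le\Psi_k(\tau z)+\Theta_k(y)$ for
all $z\in\R^n$ and $\tau>0$. Take $\tau=\tau_{jk}$, multiply by $\tau_{jk}$, and
sum over $k$:
\[
\ip{c_j(y)}z\le(1+\eps)G_j(z)+m\eps+\sum_k\tau_{jk}\Theta_k(y).
\]
With $F_j=(1+\eps)G_j$ it follows that
\[
F_1^*(c_1)+F_2^*(c_2)\le2m\eps+\sum_k\Theta_k\le2m\eps+\ip y{c_0}-F_0 .
\]
So Proposition~\ref{prop:comparison} applies with $\ell'=\ell+2m\eps$, and we let
$\eps\to0$.

For $p=1$, test with $|v|^p$ and use H\"older's inequality twice to get
\[
\lambda_1(\Omega;s)\le p\Big(\sum_ks_k\Big)^{1-1/p}\lambda_p(\Omega;s)^{1/p}
\qquad(p>1).
\]
Also $\limsup_{p\downarrow1}\lambda_p(\Omega;s)\le\lambda_1(\Omega;s)$, because
the quotient of a fixed test function is continuous in $p$. Hence
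$\lambda_p(\Omega;s)\to\lambda_1(\Omega;s)$, and \eqref{eq:BM} passes to the
limit. \qed

\section{Log-convexity and uniqueness: proofs}

In this section $F(y)=|y|^p/p$, so that $\cE_F=p^{p-1}\lambda_{1,p}$. Let $S$ be
a symmetric matrix, and write
\begin{gather*}
q=p-2,\qquad r=|y|,\qquad\theta=y/r,\qquad\nu=|S\theta|^2,\qquad
w=S\theta-\ip{S\theta}\theta\theta,\\
b=\nabla F=r^qy,\qquad a=I+q\,\theta\otimes\theta,\qquad A=Db=r^qa,\qquad
\Theta=F^*(b)=\tfrac{p-1}pr^p .
\end{gather*}
Note that $|w|^2\le\nu$. We decompose vectors as $\xi=\xi_0\theta+\xi'$ with
$\xi'\perp\theta$, so that $\ip{a\xi}\xi=(p-1)\xi_0^2+|\xi'|^2$.

\subsection{A lower bound for second differences}

Let $\eta,\zeta$ be continuous vector fields in $W^{1,1}_{\rm loc}(\R^n)$ which
vanish at $0$ and are positively homogeneous of degree $p-1$ on $\{r\ge1\}$. Put
$c_{\pm}=b\pm2t\eta+t^2\zeta$ and
\[
\Gamma=\ip y{\zeta-4S\eta+2S^2b}+2\ip{A^{-1}(\eta-Sb)}{\eta-Sb},\qquad
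\Gamma(0)=0.
\]
For each $y\ne0$ we have $\nabla F^*(b)=y$ and $D^2F^*(b)=A^{-1}$, so Taylor's
formula gives
\begin{equation}\label{eq:T}
\tfrac12\sum_\pm F^*(e^{\mp2tS}c_\pm)=\Theta+t^2\Gamma+o(t^2)(1+r^p),
\qquad t\downarrow0 .
\end{equation}
We call $(\eta,\zeta)$ \emph{regular} if $|\Gamma|\le C(1+r^p)$ and
\eqref{eq:T} holds uniformly in $y$. This is automatic if $\eta$ and $\zeta$ are
homogeneous on all of $\R^n$.

\begin{lemma}\label{lem:second}
Let $K_t$ be convex bodies, depending continuously on $t$ near $0$, with
$K_0=\frac12(K_t+K_{-t})$. Put $\Lambda(t)=\cE_F(e^{-2tS}K_t)$, and let $\psi$ be
the normalized positive eigenfunction of $K_0$. Let $(\eta,\zeta)$ be regular.
Suppose that there are constants $\varphi>1$ and $\beta\in\R$, a bounded
measurable function $f$, a locally integrable matrix field $E$, and a continuous
even $p$-homogeneous function $Z$, such that
\begin{align}
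&E+E^T=2\sym D\eta,\qquad\varphi\,EA^{-1}E^T\preceq\sym D\zeta+fA
&&\text{a.e.,}\label{eq:M}\\
&\Gamma+f\,(\Lambda(0)+\Theta)\le\beta-Z&&\text{everywhere.}\label{eq:S}
\end{align}
Then
\[
\liminf_{t\downarrow0}\frac{\Lambda(t)+\Lambda(-t)-2\Lambda(0)}{2t^2}
\ge p^p\int Z(\nabla\psi)-\beta .
\]
\end{lemma}

\begin{proof}
Fix a small $t>0$. We apply Proposition~\ref{prop:comparison} to the sets
$\frac12\intt K_{\pm t}$ and the Lagrangians
$F_\pm(y)=\frac12F(\frac12e^{\pm2tS}y)$. Then
\[
\ell=\tfrac12(\Lambda(t)+\Lambda(-t)),\qquad
F_\pm^*(\tfrac14c)=\tfrac12F^*(e^{\mp2tS}c).
\]
A bar will denote convolution with a nonnegative mollifier supported in a ball of
radius $\sigma$. The three vector fields are $\bar b$ and $\frac14\bar c_\pm$,
and we take
\[
\kappa=(1-t^2f_\sigma)^{-1},\qquad f_\sigma(y)=\sup_{|y'-y|\le\sigma}f(y').
\]
As $t\to0$, $\kappa\to1$ uniformly in $y$ and $\sigma$.

\emph{Condition} (i). The inequality in \eqref{eq:M} says that
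\[
\begin{pmatrix}A&E^T\\E&\varphi^{-1}(\sym D\zeta+fA)\end{pmatrix}\succeq0 .
\]
Averaging it and taking the Schur complement gives
\begin{equation}\label{eq:Mbar}
\varphi\,\bar E\bar A^{-1}\bar E^T\preceq\sym D\bar\zeta+f_\sigma\bar A .
\end{equation}
Put
\[
a_\pm=\tfrac14\sym D\bar c_\pm
=\tfrac14\big(\bar A\pm t(\bar E+\bar E^T)+t^2\sym D\bar\zeta\big),\qquad
T_\pm=\tfrac12\big(I\pm t\kappa\bar E\bar A^{-1}\big).
\]
By \eqref{eq:Mbar} and completing the square,
$4a_\pm\succeq(1-t^2f_\sigma-\varphi^{-1})\bar A$. This is positive definite for
small $t$. The growth conditions follow from homogeneity at infinity, so all
three fields are admissible. Since $\kappa-1=\kappa t^2f_\sigma$,
\[
\kappa a_\pm-T_\pm\bar AT_\pm^T=\frac{\kappa t^2}4
\big(f_\sigma\bar A+\sym D\bar\zeta-\kappa\bar E\bar A^{-1}\bar E^T\big).
\]
The right side does not depend on the sign, and it is positive semidefinite once
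$\kappa\le\varphi$. Now (i) follows from \eqref{eq:triple}.

\emph{Condition} (ii). We have $\ell\to\Lambda(0)$ as $t\to0$. So \eqref{eq:T}
and \eqref{eq:S} give, at every point,
\begin{equation}\label{eq:Sfinite}
\frac{\ell+\frac12\sum_\pm F^*(e^{\mp2tS}c_\pm)}{1-t^2f}
\le\ell+\ip yb-F+t^2(\beta-Z)+\omega t^2(1+r^p),
\end{equation}
where $\omega=\omega(t)>0$ tends to $0$ with $t$. For fixed $t$ and
$|y'-y|\le\sigma$, the differences $\bar b(y)-b(y')$ and
$\bar c_\pm(y)-c_\pm(y')$ are $o(1)(1+|y|)^{p-1}$ as $\sigma\to0$, uniformly in
$y$ and $y'$. Likewise $F(y)-F(y')$ and $Z(y)-Z(y')$ are $o(1)(1+|y|)^p$. Apply
\eqref{eq:Sfinite} at $y'$ and take the supremum over $y'$. For small $\sigma$ we
obtain (ii) with
\[
\ell'=\ell+t^2(\beta+2\omega),\qquad F_0=F+t^2(Z-2\omega r^p).
\]
For small $t$, $F_0$ is a Lagrangian. Hence
$\cE_{F_0}(K_0)\le\ell+t^2(\beta+2\omega)$.

Finally, choose normalized functions $v_t$ whose $F_0$-energy is within $t^3$ of
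$\cE_{F_0}(K_0)$. As $t\to0$ they form a minimizing family for $F$. By
simplicity and uniform convexity, they converge to $\psi$ in $W^{1,p}_0$ after a
change of signs. Therefore
\[
\cE_{F_0}(K_0)\ge\Lambda(0)+t^2p^p\int Z(\nabla\psi)+o(t^2),
\]
and the lemma follows.
\end{proof}

A continuous function on an interval is strictly convex if this lower limit of
second differences is positive at every interior point. Otherwise its difference
with some chord would have an interior maximum.

\subsection{Homogeneous fields}

\begin{lemma}\label{lem:homog}
Let $\varphi>0$, and let either $\gamma=0$, or $\gamma>0$ and $q\le1$. Put
\[
\eta=Sb,\qquad\zeta=r^q(\varphi S^2y+\gamma\nu y),\qquad
W=\tfrac12q\varphi+\gamma .
\]
Then $\Gamma=(\varphi+\gamma-2)r^p\nu$. Moreover, there is a $q$-homogeneous
matrix field $E$ for which \eqref{eq:M} holds whenever
\[
(p-1)f\ge\varphi^{-1}W^2|w|^2+\gamma(1-q)\nu .
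\]
\end{lemma}

\begin{proof}
The formula for $\Gamma$ is immediate. We have $D\eta=SA$. Let
$J=S\theta\otimes\theta-\theta\otimes S\theta$, and define
$E^T=r^q(aS+\varphi^{-1}WJ)$. Since $J$ is antisymmetric,
$E+E^T=2\sym D\eta$.

Put $X=\xi_0\ip{S\theta}{S\xi}$ and $Y=\ip{S\theta}\xi^2$. Then
$\ip{aS\xi}{S\xi}=|S\xi|^2+qY$ and $\ip{S\xi}{J\xi}=X-Y$. Hence
\[
r^{-q}\varphi\ip{A^{-1}E^T\xi}{E^T\xi}
=\varphi|S\xi|^2+2WX-2\gamma Y+\varphi^{-1}W^2\ip{a^{-1}J\xi}{J\xi}.
\]
On the other hand, $r\nabla\nu=2(S^2\theta-\nu\theta)$ gives
\[
r^{-q}\ip{D\zeta\,\xi}\xi
=\varphi|S\xi|^2+2WX+\gamma\nu\big(|\xi'|^2-(1-q)\xi_0^2\big).
\]
Now $J\xi=\xi_0w-\ip w{\xi'}\theta$, so
\[
\ip{a^{-1}J\xi}{J\xi}\le\frac{|w|^2}{p-1}\ip{a\xi}\xi .
\]
Subtract the two identities, and use $\gamma Y\ge0$ and
$\xi_0^2\le\ip{a\xi}\xi/(p-1)$.
\end{proof}

These fields alone cannot satisfy \eqref{eq:S} with $\beta=0$ and $Z\ge0$ unless
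$f\le0$ near the origin. For Theorem~\ref{thm:logconvex} we therefore modify them
where the gradient is small.

\subsection{Proof of Theorem \ref{thm:logconvex}}

Here $-\frac18\le q\le\frac12$. We show that, when $\Lambda(0)=6$, the hypotheses
of Lemma~\ref{lem:second} hold with $\varphi=\frac{26}{25}$, $\beta=0$ and
$Z=\delta r^p\nu$, for some $\delta>0$.

For $r\ge1$, define
\[
\eta=r^qSy,\qquad\zeta=r^q\big(\tfrac43S^2y+\tfrac1{24}\nu y\big),\qquad
f=\frac\nu{11}.
\]
For $0<r<1$, put $\tau=r^{q/2}$ and $G=r^{4/3}/24$, and define
\[
\eta=\tau Sy,\qquad\zeta=\tfrac43S^2y+G\nu y,\qquad
f=-\frac{G\nu r^{-q}}{6(p-1)} .
\]
All three vanish at the origin. The fields $\eta,\zeta$ are continuous and belong
to $W^{1,1}_{\rm loc}$, and $f$ is bounded.

\subsubsection{Regularity}
For $r\ge1$, \eqref{eq:T} is uniform by homogeneity. For $0<r\le1$ we have
$|\eta|\le C|b|r^{-1/4}$ and $|\zeta|\le C|b|r^{-1/2}$, and therefore
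$|\Gamma|\le Cr^{p-1/2}$.

If $t^2\le r\le1$, then $tr^{-1/4}\le t^{1/2}$. So the argument of $F^*$ stays
within $|b|/2$ of $b$, and the Taylor remainder is
$O(t^3r^{p-3/4})=O(t^3)$.

If $r\le t^2$, then $b,\eta,\zeta$ are all $O(r^{7/8})$. Since
$p/(p-1)\ge5/3$, the left side of \eqref{eq:T} is $O(t^{35/12})$. The terms
$\Theta$ and $t^2\Gamma$ are $o(t^2)$ as well.

\subsubsection{The region $r\ge1$}
Use Lemma~\ref{lem:homog} with parameters $\frac43$ and $\gamma=\frac1{24}$, so
that $W=\frac23q+\frac1{24}$. For \eqref{eq:M} it suffices that
\[
\tfrac34W^2+\frac{1-q}{24}\le\frac{1+q}{11}.
\]
The left side is convex in $q$, so we only check the endpoints. They give
$\frac{37}{768}\le\frac7{88}$ at $q=-\frac18$ and $\frac{97}{768}\le\frac3{22}$
at $q=\frac12$. Next, $\Theta\le\frac35r^p$ and $r\ge1$ give
\[
\Gamma+f(6+\Theta)\le
r^p\nu\Big(-\frac58+\frac1{11}\cdot\frac{33}5\Big)=-\frac{r^p\nu}{40},
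\]
which is \eqref{eq:S}.

\subsubsection{The region $r<1$: the matrix inequality}
Take $E=D\eta=\tau S(I+\frac q2\theta\otimes\theta)$. Then
\[
EA^{-1}E^T\preceq\frac{(1+q/2)^2}{1+q}S^2\preceq\tfrac{25}{24}S^2 .
\]
Direct differentiation gives
\begin{multline*}
\ip{(D\zeta+fA)\xi}\xi=\tfrac43|S\xi|^2+2G\xi_0\ip{S\theta}{S\xi}\\
+\tfrac16G\nu\xi_0^2+G\nu\Big(1-\frac1{6(p-1)}\Big)|\xi'|^2 .
\end{multline*}
The last term is nonnegative, and
$2\xi_0\ip{S\theta}{S\xi}\ge-\frac16\nu\xi_0^2-6|S\xi|^2$. Since $6G\le\frac14$,
the whole expression is at least $\frac{13}{12}|S\xi|^2$. As
$\frac{13}{12}=\frac{26}{25}\cdot\frac{25}{24}$, this proves \eqref{eq:M}.

\subsubsection{The region $r<1$: the scalar inequality}
We have $b=\tau^2y$ and $A^{-1}\preceq\mu\tau^{-2}I$, where
$\mu=\max(1,\frac1{p-1})$. Using $G\le\frac1{24}$ and $f\Theta\le0$, we find
$\Gamma+f(6+\Theta)\le r^2\nu\,h(r)$, with
\[
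h(r)=-\frac58+2(1+\mu)(1-\tau)^2-\frac{r^{-2/3-q}}{24(p-1)} .
\]
The function $h$ is continuous on $(0,1]$, and $r^{-q}h(r)\to-\infty$ as
$r\to0$. So \eqref{eq:S} holds for some $\delta>0$ provided that $h<0$ on
$(0,1]$, which we now check.

Let $q\ge0$. Then $\mu=1$ and $r^{1/4}\le\tau\le1$, so
$r^{-2/3-q}\ge\tau^{-14/3}$. Also $24(p-1)\le36$. It suffices to show that
\[
\tau^{14/3}\big(4(1-\tau)^2-\tfrac58\big)<\tfrac1{36}.
\]
For $\tau\ge\frac58$ the left side is negative. For $\tau\le\frac58$, use
$4(1-\tau)^2-\frac9{16}=(\frac54-2\tau)(\frac{11}4-2\tau)$ to bound it by
\[
\tau^{2/3}\cdot\tau^3\big(\tfrac54-2\tau\big)\cdot\tau\big(\tfrac{11}4-2\tau\big)
\le\tfrac34\cdot\tfrac1{30}\cdot1<\tfrac1{36}.
\]
Here the second factor is largest at $\tau=\frac{15}{32}$, and the third never
exceeds $\frac{121}{128}$.

Let $q<0$. Then $2(1+\mu)\le\frac{30}7$ and $1\le\tau\le r^{-1/16}$, so
$r^{-2/3-q}\ge r^{-13/24}\ge\tau^{26/3}$. Also $24(p-1)\le24$. For
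$\tau\le\frac43$ we have $\frac{30}7(\tau-1)^2<\frac58$. For $\tau\ge\frac43$ we
have $\tau^{2/3}\ge\frac65$ and $\tau^4\ge\frac{256}{27}(\tau-1)$, and hence
\[
\tfrac1{24}\tau^{26/3}>\tfrac{107}{24}(\tau-1)^2>\tfrac{30}7(\tau-1)^2 .
\]
Thus $h<0$ in both cases.

\subsubsection{Conclusion}
Let $P=e^{-2S}$ be non-scalar, and let $t_0\in(0,1)$. Apply
Lemma~\ref{lem:second} to the bodies
\[
K_t=P^{t_0}\big((1-t_0-t)K+(t_0+t)L\big),
\]
dilated so that $\Lambda(0)=6$. The integral
$\int|\nabla\psi|^{p-2}|S\nabla\psi|^2$ is positive, because $\psi$ vanishes on
the boundary and so is not constant along any direction. Hence the function in
Theorem~\ref{thm:logconvex} is strictly convex.

Replacing $P$ by $cP$ multiplies that function by $c^{-pt}$, so
Lemma~\ref{lem:trick} gives strict log-convexity. The case of scalar $P$ follows
by continuity. For the last assertion on an interval $[t_0,t_1]$, apply the
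result to two copies of $P^{t_0}K$ and the matrix $P^{t_1-t_0}$. \qed

\subsection{Proof of Theorem \ref{thm:position}}

The positive definite matrices of determinant one form a manifold $\mathcal P$
diffeomorphic to a Euclidean space. For $g\in\SL(n)$ and $Q=(g^Tg)^{-1}$,
\[
\lambda_{1,p}(gK)=\Phi(Q):=\min_{v\in W^{1,p}_0(K),\ \|v\|_p=1}
\int_K\ip{Q\nabla v}{\nabla v}^{p/2}.
\]
The one-dimensional Poincar\'e inequality gives $\Phi(Q)\ge c_K\|Q\|^{p/2}$. So
$\Phi$ is proper on $\mathcal P$ and attains its minimum.

The positive minimizer $v$ is unique, and therefore depends continuously on $Q$
in $W^{1,p}_0$. It follows that $\Phi$ is $C^1$, that $M(gK)$ is continuous in
$g$, and that
\[
\frac{d}{dt}\Big|_{t=0}\lambda_{1,p}(e^{-tS}gK)
=p\,\lambda_{1,p}(gK)\tr\big(SM(gK)\big).
\]
Thus $Q$ is a critical point exactly when $M(gK)=I/n$. It remains to prove that
$\Phi$ has only one critical point.

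Suppose first that $15/8\le p\le5/2$. By the polar decomposition, any two points
of $\mathcal P$ are joined by a curve corresponding to $t\mapsto P^tgK$. By
Theorem~\ref{thm:logconvex}, $\Phi$ is strictly convex along this curve, so the
two points cannot both be critical.

Now assume \eqref{eq:range}. Take the fields of Lemma~\ref{lem:homog} with
$\gamma=0$ and $\varphi>1$, and put $f=\frac{\varphi q^2}{4(p-1)}|w|^2$,
$f(0)=0$. The number $|w|^2$ is the variance of the eigenvalues of $S$ with
respect to a probability vector. It is therefore at most a quarter of the squared
diameter of the spectrum, and so $|w|^2\le\frac12\tr S^2$. Using this bound in
the term $f\Lambda(0)$, and $|w|^2\le\nu$ in the term $f\Theta$, we obtain
\eqref{eq:S} with
\[
\beta=\frac{\varphi q^2}{8(p-1)}\Lambda(0)\tr S^2,\qquad
Z=\Big(2-\varphi-\frac{\varphi q^2}{4p}\Big)r^p\nu .
\]
Apply Lemma~\ref{lem:second} to a constant family $K_t=K'$. The lower bound it
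gives is $\Lambda(0)$ times
\begin{equation}\label{eq:hessian}
p\Big(2-\varphi-\frac{\varphi q^2}{4p}\Big)\tr\big(S^2M(K')\big)
-\frac{\varphi q^2}{8(p-1)}\tr S^2 .
\end{equation}
For $\varphi=1$ and $M(K')=I/n$, this equals
\[
\frac{8p(p-1)-q^2(n+2p-2)}{8n(p-1)}\,\tr S^2 .
\]
By \eqref{eq:range}, we can therefore fix $\varphi>1$ so that \eqref{eq:hessian}
is positive for all $S\ne0$ whenever $M(K')$ is close to $I/n$.

Let $g$ give a critical point. By continuity of $M$, the functions
$t\mapsto\lambda_{1,p}(e^{tS}gK)$, with $\tr S=0$ and $\tr S^2=1$, are strictly
convex on a common interval around $0$. Hence every critical point of $\Phi$ is a
strict local minimum.

By Courant's mountain pass theorem \cite[Chapter~II, Theorem~1.1]{Struwe}, a
$C^1$ function on $\R^N$ which tends to $+\infty$ at infinity and has two strict
local minima also has a critical point that is not a local minimum. So $\Phi$ has
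exactly one critical point. \qed

\begin{remark}
If $n=2$ and $\tr S=0$, then $S^2$ is scalar, and \eqref{eq:hessian} does not
depend on $M(K')$. Thus, in the plane, $t\mapsto\lambda_{1,p}(P^tK)$ is strictly
convex on all of $\R$ whenever $\det P=1$, $P\ne I$ and
$4-2\sqrt2<p<4+2\sqrt2$.
\end{remark}

\section{Discussion and open questions}

\subsection{The remaining exponents}

Lemma~\ref{lem:second} reduces log-convexity for a given $p$ to the pointwise
inequalities \eqref{eq:M} and \eqref{eq:S}, in which the body enters only through
a normalization. The constants used in the proof of Theorem~\ref{thm:logconvex}
were chosen to be easy to check, and the interval $[15/8,5/2]$ is unlikely to be
the limit of the method. The homogeneous fields, however, lose control as
$p\to1$ and as $p\to\infty$, when the Hessian of $|y|^p$ becomes very
anisotropic. We expect that a further idea is needed there.

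\begin{question}
For which $p$ can \eqref{eq:M} and \eqref{eq:S} be solved with $\beta=0$ and
$Z\ge0$, for every $S$ and in every dimension?
\end{question}

\subsection{Other norms}

Corollary~\ref{cor:ortho} pairs the exponent $p$ with the $\ell_p$ norm, and
Theorem~\ref{thm:logconvex} pairs it with the $\ell_2$ norm. Both norms are
invariant under changes of sign of the coordinates.

\begin{question}
Let $N$ be any norm with this invariance, and let $1\le p<\infty$. Is the first
eigenvalue of the energy $\int N(\nabla v)^p$ on $P^tK$ log-convex in $t$ for
every convex body $K$ and every positive diagonal $P$?
\end{question}

A positive answer would contain the log-convexity question and the Cheeger
conjecture of \cite{FP}.

\end{document}
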